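\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\spt}{{\rm spt}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Wasserstein barycenters over Riemannian manifolds\\ without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, over any complete $n$-dimensional Riemannian manifold, the Wasserstein barycenter of a distribution of measures is absolutely continuous as soon as the distribution gives mass to absolutely continuous measures. This removes the compactness and bounded density hypotheses of Kim and Pass, as well as the lower Ricci curvature bound of Ma. For the metric $W_p$, we show that the same statement holds exactly when $p\ge 2$. If $1<p<2$, then on every manifold there are countably many measures with bounded densities whose barycenter lives on a set of Hausdorff dimension $(p-1)n$. This dimension is the smallest possible, and finitely many measures cannot produce such an example. We also prove the quadratic result on ${\rm RCD}(K,N)$ spaces, with no entropy assumption.
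\end{abstract}

\tableofcontents

\section{Introduction}\label{sec: intro}

The subject of this paper is the regularity of barycenters of probability measures on a complete $n$-dimensional Riemannian manifold $M$.

For $1<p<\infty$, let $P_p(M)$ be the set of Borel probability measures on $M$ with finite $p$-th moment. It is metrized by
\[
W_p^p(\nu,\mu)=\min_\pi\int_{M\times M}d^p(x,y)\,d\pi(x,y),
\]
where $\pi$ runs over the couplings of $\nu$ and $\mu$. We write $P_{ac}(M)$ for the set of measures in $P_p(M)$ that are absolutely continuous with respect to volume.

\begin{definition}[\bf Wasserstein barycenter]\label{def: barycenter}
Let $\Omega$ be a Borel probability measure on $(P_p(M),W_p)$ with finite $p$-th moment. A barycenter of $\Omega$ is a measure $\bar\mu\in P_p(M)$ minimizing
\[
\nu\mapsto\int_{P_p(M)}W_p^p(\nu,\mu)\,d\Omega(\mu).
\]
\end{definition}

The barycenter is unique when $\Omega(P_{ac}(M))>0$. The basic regularity question is whether it then belongs to $P_{ac}(M)$.

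Consider first $p=2$. Agueh and Carlier \cite{ac} studied finitely supported $\Omega$ over $\R^n$. Kim and Pass \cite[Theorem 6.1]{KP} treated general $\Omega$ over a compact manifold. They assumed that $\Omega$ gives mass to the set $\mathcal A_L$ of measures with density at most $L$, and obtained a barycenter with bounded density. Ma \cite{Ma} proved absolute continuity assuming only $\Omega(P_{ac}(M))>0$, on complete manifolds whose Ricci curvature is bounded below; for finitely supported $\Omega$ he needs no curvature bound. Both papers reach general $\Omega$ through finitely supported approximations, and the curvature bound supplies the uniform estimate needed in the limit. Outside the smooth setting, there are results on Alexandrov spaces \cite{Jiang} and on metric graphs \cite{BM}. On ${\rm RCD}(K,N)$ spaces, Han, Liu and Zhu \cite{HLZ} proved absolute continuity when $\Omega$ gives mass to measures of finite entropy, and when $\Omega$ is finitely supported with one absolutely continuous atom.

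For $p\ne2$, the results we know of concern finitely many measures on $\R^n$. Brizzi, Friesecke and Ried \cite{BFR} showed that the barycenter is absolutely continuous if all the measures are, and that one of them suffices if $p\ge2$. Brizzi and Portinale \cite{BP} extended the latter statement to $1<p<2$.

Our main result is the {\bf absolute continuity of the barycenter on every complete manifold, for every $p\ge2$ and every $\Omega$ with $\Omega(P_{ac}(M))>0$}: see {\bf Theorem~\ref{thm: main}}. More precisely, with no hypothesis on $\Omega$ beyond Definition~\ref{def: barycenter}, the singular part of any barycenter satisfies
\begin{equation}\label{eq: sing}
\bar\mu^{\sing}(M)\le\mu^{\sing}(M)\qquad\text{for $\Omega$-a.e. }\mu .
\end{equation}
Hausdorff measures of every dimension can be used in place of volume (Theorem~\ref{thm: hausdorff}). For $p=2$, the density bound of Kim and Pass also survives, in local form (Theorem~\ref{thm: density}).

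The proof uses no approximation of $\Omega$, dual potentials or Jacobian equations. It rests on what we call the \emph{splitting inequality} (Theorem~\ref{thm: splitting}). Take the part of $\bar\mu$ in a ball of radius $r$, and replace it by two Dirac masses at distance $2r$ from each other. Each $\mu$ is free to divide its corresponding mass between the two points in the way that suits it best. For $p=2$, this lowers the cost by about $r$ times the spread of that mass. The price of the replacement is only $O(r^2)$, because first order terms cancel at a barycenter. Minimality therefore forces the average spread to be $O(r)$. Only the geometry near the ball enters this estimate.

In view of \cite{BP}, one might expect Theorem~\ref{thm: main} to hold for all $p>1$. We show that {\bf it fails on every manifold for every $1<p<2$}, even if $\Omega$-a.e.\ measure has bounded density: see {\bf Theorem~\ref{thm: counter}}. The barycenter in our example is carried by a set of dimension $(p-1)n$, which matches the lower bound in Theorem~\ref{thm: hausdorff}. Infinitely many measures are needed for this, since {\bf for finitely supported $\Omega$, inequality \eqref{eq: sing} holds for all $p>1$} on every complete manifold ({\bf Theorem~\ref{thm: finite}}).

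Finally, for $p=2$ we prove {\bf inequality \eqref{eq: sing} on ${\rm RCD}(K,N)$ spaces} ({\bf Theorem~\ref{thm: rcd}}). This removes the entropy hypothesis of \cite{HLZ}; Bertrand and Ma \cite{BM} had remarked that such a hypothesis is probably unnecessary. We do not treat $p\neq2$ on these spaces.

{\bf Organization of the paper:}
Section~\ref{sec: prelim} fixes notation and records a local estimate for the cost. The splitting inequality is proved in Section~\ref{sec: split} and applied to general $\Omega$ in Section~\ref{sec: general}. Section~\ref{sec: counter} contains the counterexample for $p<2$, and Section~\ref{sec: finite} deals with finitely many measures. Section~\ref{sec: rcd}, on ${\rm RCD}(K,N)$ spaces, can be read on its own.

\section{Notation and preliminary results}\label{sec: prelim}

\subsection{Notation and standing assumptions}
The following conventions are in force until Section~\ref{sec: rcd}.
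\begin{itemize}
\item $M$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge1$. Its curvature is unrestricted. Open and closed balls are denoted by $B_r(x)$ and $\bar B_r(x)$.
\item $1<p<\infty$, and
\[
q=\frac p{p-1},\qquad \alpha=\min\{1,p-1\},\qquad c=\frac1p\,d^p,\qquad \T=\frac1p\,W_p^p .
\]
\item $\Omega$ is as in Definition~\ref{def: barycenter}.
\item $\Ha^s$ is the $s$-dimensional Hausdorff measure. We write $\mu\ll\Ha^s$ if $\mu$ vanishes on every $\Ha^s$-null Borel set. The singular part of $\mu$ with respect to $\vol$ is $\mu^{\sing}$.
\item For $\xi\in T_xM$, put $\Exp_x\xi=\exp_x(|\xi|^{q-2}\xi)$, with $\Exp_x0=x$. This map is smooth in $(x,\xi)$ where $\xi\neq0$.
\item For $x,y\in M$, we select in a Borel way the initial velocity $w$ of a minimizing geodesic $[0,1]\to M$ from $x$ to $y$. We set $\xi_x(y)=|w|^{p-2}w$ and $\xi_x(x)=0$. Thus
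\[
\Exp_x\xi_x(y)=y,\qquad |\xi_x(y)|=d(x,y)^{p-1}.
\]
\end{itemize}

\subsection{Existence and uniqueness}
Barycenters exist over every separable, locally compact, complete geodesic space \cite{LL}, and in particular over $M$. The set $P_{ac}(M)$ is Borel \cite{KP,Ma}. If $\mu\in P_{ac}(M)$ and $\nu\in P_p(M)$, the optimal plan from $\mu$ to $\nu$ is unique and is induced by a map \cite{FF}. As in \cite[Theorem 3.1]{KP}, it follows that $\T(\cdot,\mu)$, which is always convex under linear interpolation, is strictly convex for such $\mu$. Hence the barycenter is unique when $\Omega(P_{ac}(M))>0$.

\subsection{Local semi-concavity of the cost}
The next estimate is the only geometric input to the splitting inequality. Its constants do not depend on the curvature far from $x$. The device of comparing through a nearby point on the geodesic is well known; see, e.g., \cite{FG}.

\begin{lemma}[\bf Local upper expansion of the cost]\label{lem: semiconcave}
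Let $K\subset M$ be compact. There are $r_0\in(0,1]$ and $C>0$ such that for $x\in K$, $y\in M$ and $h\in T_xM$ with $0<|h|\le r_0$, writing $\ell=d(x,y)$,
\begin{equation}\label{eq: expansion}
c(\exp_xh,y)\le c(x,y)-\langle\xi_x(y),h\rangle+C(1+\ell)(\ell+|h|)^{p-2}|h|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq: expansion alpha}
c(\exp_xh,y)\le c(x,y)-\langle\xi_x(y),h\rangle+2C(1+\ell)^{p-1}|h|^{1+\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_0$ so small that $d^2(\exp_xh,\exp_xv)$ is smooth in $(x,h,v)$ near the compact set $\{x\in K,\ |h|,|v|\le r_0\}$. On this set, Taylor's formula in $h$ gives
\[
d^2(\exp_xh,\exp_xv)\le|v|^2-2\langle v,h\rangle+C|h|^2 .
\]
If $\ell\le|h|$, then \eqref{eq: expansion} is clear, since both $c(\exp_xh,y)$ and $|\xi_x(y)||h|$ are $O(|h|^p)$. Assume $\ell>|h|$. Let $w$ be the velocity defining $\xi_x(y)$, and put $\ell'=d(\exp_xh,y)$ and $t=\min\{1,r_0/\ell\}$. The triangle inequality through $\exp_x(tw)$ and convexity of the square yield
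\[
\ell'^2\le\frac1t\,d^2(\exp_xh,\exp_x(tw))+(1-t)\ell^2\le\ell^2-2\langle w,h\rangle+C(1+\ell/r_0)|h|^2 .
\]
We have $|\ell'-\ell|\le|h|<\ell$. By scaling, there is a constant $C_p$ such that
\[
\frac{\ell'^p}p\le\frac{\ell^p}p+\ell^{p-1}(\ell'-\ell)+C_p\ell^{p-2}(\ell'-\ell)^2 .
\]
Now use $2\ell(\ell'-\ell)\le\ell'^2-\ell^2$ and $\ell\le\ell+|h|\le2\ell$ to obtain \eqref{eq: expansion}.

For $p\ge2$, \eqref{eq: expansion alpha} follows from $|h|\le1$. For $p<2$, use $\ell+|h|\ge|h|$ when $\ell\le1$, and $\ell+|h|\ge(1+\ell)/2$ when $\ell\ge1$.
\end{proof}

\section{Properties of the barycenter: balance and splitting}\label{sec: split}

In this section and the next, $\bar\mu$ is any barycenter of $\Omega$. Choose an optimal plan $\pi_\mu$ from $\bar\mu$ to $\mu$, depending measurably on $\mu$ \cite[Corollary 5.22]{V}. Define a probability measure on $P_p(M)\times M\times M$ by
\[
d\Pi(\mu,x,y)=d\pi_\mu(x,y)\,d\Omega(\mu).
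\]
Its $x$-marginal is $\bar\mu$, and $\int c(x,y)\,d\Pi=\int\T(\bar\mu,\mu)\,d\Omega<\infty$. Let $\lambda_x$ be the conditional law of $y$ given $x$, and put
\[
F_x(z)=\int_M c(z,y)\,d\lambda_x(y).
\]
For $\bar\mu$-a.e.\ $x$, the function $F_x$ is finite and continuous.

By a \emph{weight} we mean a bounded Borel function $g\ge0$ on $M$ with $\int g\,d\bar\mu=1$. We denote by $\mu^g\in P_p(M)$ the second marginal of $g(x)\pi_\mu$.

\subsection{Restriction and first order balance}
The two lemmas below are versions of the restriction property in \cite{BM} and of the first order balance in \cite[Section 4]{KP}. We need them before $\bar\mu$ is known to be absolutely continuous, so we give proofs.

\begin{lemma}[\bf Restriction]\label{lem: restriction}
For every weight $g$ and every $\sigma\in P_p(M)$,
\[
\int g(x)c(x,y)\,d\Pi\le\int\T(\sigma,\mu^g)\,d\Omega(\mu).
\]
\end{lemma}
\begin{proof}
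Let $\epsilon=1/\sup g$ and $\nu=(1-\epsilon g)\bar\mu+\epsilon\sigma$. Adding $\epsilon$ times an optimal plan from $\sigma$ to $\mu^g$ to the measure $(1-\epsilon g(x))\pi_\mu$ gives a coupling of $\nu$ and $\mu$. Therefore
\[
\T(\nu,\mu)-\T(\bar\mu,\mu)\le\epsilon\Big[\T(\sigma,\mu^g)-\int g(x)c(x,y)\,d\pi_\mu\Big].
\]
The left side has nonnegative integral against $\Omega$.
\end{proof}

\begin{lemma}[\bf First order balance]\label{lem: balance}
For $\bar\mu$-a.e.\ $x$, we have $\int\xi_x(y)\,d\lambda_x(y)=0$.
\end{lemma}
\begin{proof}
Fix $z\in M$ and let $A=\{x:F_x(z)<F_x(x)\}$. If $\bar\mu(A)>0$, then Lemma~\ref{lem: restriction} fails for $g=1_A/\bar\mu(A)$ and $\sigma=\delta_z$. So $\bar\mu(A)=0$. Letting $z$ range over a countable dense set, we see that $\bar\mu$-a.e.\ $x$ minimizes $F_x$. For such $x$, integrating \eqref{eq: expansion alpha} gives
\[
0\le F_x(\exp_xh)-F_x(x)\le-\Big\langle\int\xi_x\,d\lambda_x,h\Big\rangle+O(|h|^{1+\alpha})
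\]
for all small $h$, and the claim follows.
\end{proof}

\subsection{The splitting inequality}
For $z\in M$, $\sigma\in P_p(M)$ and a weight $g$, write
\[
\bar\xi_z(\sigma)=\int_M\xi_z(y)\,d\sigma(y),\qquad I(g)=\int g(x)\,(1+d(x,y))^{p-1}\,d\Pi<\infty .
\]

\begin{theorem}[\bf Splitting inequality]\label{thm: splitting}
Let $K\subset M$ be compact. There are $r_0\in(0,1]$ and $C_0>0$, depending only on $M$, $K$ and $p$, with the following property. If $z\in K$, $0<r\le r_0$, and $g$ is a weight vanishing outside $\bar B_r(z)$, then
\begin{equation}\label{eq: splitting}
\int_{P_p(M)}\int_M\big|\xi_z(y)-\bar\xi_z(\mu^g)\big|\,d\mu^g(y)\,d\Omega(\mu)\le C_0\,r^\alpha I(g).
\end{equation}
\end{theorem}

\begin{proof}
Take $r_0$ from Lemma~\ref{lem: semiconcave}, applied to the closed $1$-neighbourhood of $K$. Below, $C$ depends only on $M$, $K$ and $p$.

We first move all the mass $g\bar\mu$ to $z$. For $x\in\bar B_r(z)$, write $z=\exp_xh$ with $|h|\le r$, and integrate \eqref{eq: expansion alpha} against $\lambda_x$. The linear term vanishes for $\bar\mu$-a.e.\ $x$, by Lemma~\ref{lem: balance}. A further integration against $g\bar\mu$ gives
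\begin{equation}\label{eq: collapse}
\iint c(z,y)\,d\mu^g\,d\Omega\le\int g(x)c(x,y)\,d\Pi+Cr^{1+\alpha}I(g).
\end{equation}

Next we split this mass in two. Fix a unit vector $e\in T_zM$, and put $z_\pm=\exp_z(\pm re)$ and $\sigma=\frac12(\delta_{z_+}+\delta_{z_-})$. For a given $\mu$, draw two independent points $y,y'$ with law $\mu^g$. Relabel them $y_+,y_-$ so that $\langle\xi_z(y_+)-\xi_z(y_-),e\rangle\ge0$. The expectation of $\frac12(\delta_{(z_+,y_+)}+\delta_{(z_-,y_-)})$ is a coupling of $\sigma$ and $\mu^g$. Estimating its cost by \eqref{eq: expansion alpha}, we get
\begin{align*}
\T(\sigma,\mu^g)\le{}&\int c(z,y)\,d\mu^g-\frac r2\iint|\langle\xi_z(y)-\xi_z(y'),e\rangle|\,d\mu^g(y)\,d\mu^g(y')\\
&+Cr^{1+\alpha}\int(1+d(z,y))^{p-1}\,d\mu^g .
\end{align*}
By Jensen's inequality, the double integral is at least $\int|\langle\xi_z-\bar\xi_z(\mu^g),e\rangle|\,d\mu^g$. Also, $1+d(z,y)\le2(1+d(x,y))$ whenever $g(x)\neq0$. Integrate against $\Omega$, and use Lemma~\ref{lem: restriction} on the left and \eqref{eq: collapse} on the right. The terms $\int g\,c\,d\Pi$ cancel, leaving
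\[
\frac r2\iint|\langle\xi_z(y)-\bar\xi_z(\mu^g),e\rangle|\,d\mu^g\,d\Omega\le Cr^{1+\alpha}I(g).
\]
Summing over an orthonormal basis of $T_zM$ proves \eqref{eq: splitting}.
\end{proof}

\section{Absolute continuity of barycenters of general distributions}\label{sec: general}

We can now state the main theorem, together with its counterpart for Hausdorff measures.

\begin{theorem}[\bf Absolute continuity without curvature bounds]\label{thm: main}
Let $M$ be a complete Riemannian manifold and let $2\le p<\infty$. Every barycenter $\bar\mu$ of $\Omega$ satisfies
\[
\bar\mu^{\sing}(M)\le\mu^{\sing}(M)\qquad\text{for $\Omega$-a.e. }\mu .
\]
In particular, if $\Omega(P_{ac}(M))>0$, the unique barycenter of $\Omega$ is absolutely continuous.
\end{theorem}

\begin{theorem}[\bf Lower bound on the dimension of the barycenter]\label{thm: hausdorff}
Let $1<p<\infty$ and $s>0$. If the set $\{\mu:\mu\ll\Ha^s\}$ has positive outer $\Omega$-measure, then every barycenter of $\Omega$ satisfies $\bar\mu\ll\Ha^{\alpha s}$, where $\alpha=\min\{1,p-1\}$.
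\end{theorem}

\subsection{Proof of the absolute continuity}
Both theorems come from the following property of the plans $\pi_\mu$.

\begin{proposition}[\bf Null sets are transported to null sets]\label{prop: lusin}
Let $s>0$, and let $S\subset M$ be a Borel set with $\Ha^{\alpha s}(S)=0$. For $\Omega$-a.e.\ $\mu$, there is a Borel set $N_\mu$ such that
\[
\Ha^s(N_\mu)=0\qquad\text{and}\qquad\pi_\mu\big(S\times(M\setminus N_\mu)\big)=0 .
\]
In particular, $\bar\mu(S)\le\mu(N_\mu)$.
\end{proposition}

\begin{proof}
By taking countable unions, we may assume that $S$ lies in a compact set $K$. Let $r_0,C_0$ be as in Theorem~\ref{thm: splitting}. For each integer $k\ge1$, choose $t_k\ge1$ so large that
\begin{equation}\label{eq: tk}
\frac{C_0I(1)}{t_k}\le2^{-k},\qquad \Pi\big\{0<d(x,y)<2/t_k\ \text{ or }\ d(x,y)>t_k\big\}\le2^{-k}.
\end{equation}
Consider the compact annuli
\[
D_k(z)=\{\xi\in T_zM:\ 1/t_k\le|\xi|^{q-1}\le t_k+1\}.
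\]
The maps $\Exp_z$, $z\in K$, have a common Lipschitz constant $\Lambda_k$ on these annuli.

We have no control on $\Lambda_k$, but we choose the covering of $S$ afterwards. Fix $k$. Since $\Ha^{\alpha s}(S)=0$, we can partition $S$ into countably many Borel sets $Q_j\subset\bar B_{r_j}(z_j)$, with $z_j\in K$ and
\[
0<r_j\le\min\{r_0,1/t_k\},\qquad\sum_j\big(2\Lambda_kt_kr_j^\alpha\big)^s\le2^{-k}.
\]
Discard the indices with $\bar\mu(Q_j)=0$, and put $g_j=1_{Q_j}/\bar\mu(Q_j)$. Theorem~\ref{thm: splitting} and Markov's inequality give
\begin{multline*}
\Pi\big\{x\in Q_j,\ |\xi_{z_j}(y)-\bar\xi_{z_j}(\mu^{g_j})|>t_kr_j^\alpha\big\}\\
\le\frac{C_0}{t_k}\int_{\{x\in Q_j\}}(1+d(x,y))^{p-1}\,d\Pi .
\end{multline*}
By \eqref{eq: tk}, the sum over $j$ of the right side is at most $2^{-k}$. Define
\[
E^k_\mu=\bigcup_j\Exp_{z_j}\big\{\xi\in D_k(z_j):\ |\xi-\bar\xi_{z_j}(\mu^{g_j})|\le t_kr_j^\alpha\big\}.
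\]
The $j$-th set in this union is compact and has diameter at most $2\Lambda_kt_kr_j^\alpha$. If $x\in Q_j$ and $2/t_k\le d(x,y)\le t_k$, then $\xi_{z_j}(y)\in D_k(z_j)$. Consequently, outside a set of $\Pi$-measure at most $2^{1-k}$, every triple $(\mu,x,y)$ with $x\in S$ and $y\neq x$ satisfies $y\in E^k_\mu$.

Now put
\[
N_\mu=S\cup\bigcap_{l\geq 1}\bigcup_{k\ge l}E^k_\mu .
\]
The bounds on the diameters show that the second set is $\Ha^s$-null. So is $S$, because $\alpha\le1$. By the Borel--Cantelli lemma, $\Pi$-a.e.\ triple with $x\in S$ satisfies either $y=x$, or $y\in E^k_\mu$ for all large $k$. In both cases $y\in N_\mu$. Disintegrating with respect to $\mu$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: main}]
Here $\alpha=1$. Apply Proposition~\ref{prop: lusin} with $s=n$ to a set $S$ of zero volume carrying $\bar\mu^{\sing}$. For $\Omega$-a.e.\ $\mu$, we obtain
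\[
\bar\mu^{\sing}(M)=\bar\mu(S)\le\mu(N_\mu)\le\mu^{\sing}(M).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: hausdorff}]
If $\Ha^{\alpha s}(S)=0$, the conclusion of Proposition~\ref{prop: lusin} holds for at least one $\mu\ll\Ha^s$. Hence $\bar\mu(S)\le\mu(N_\mu)=0$.
\end{proof}

\subsection{Local upper bound on the density}
We now return to the hypothesis of \cite[Theorem 6.1]{KP}. The restriction to $p=2$ is necessary here: for $p\ne2$, the density can be unbounded even for finitely many measures on $\R^n$ \cite{BP}.

\begin{theorem}[\bf Local boundedness of the density]\label{thm: density}
Let $p=2$ and suppose that $\theta:=\Omega(\mathcal A_L)>0$. Then the density $\bar f$ of the barycenter belongs to $L^\infty_{loc}(M)$. If $M$ is compact, then $\|\bar f\|_\infty\le C(M)L/\theta^n$.
\end{theorem}

\begin{proof}
Fix $z_0\in\spt\,\bar\mu$. Take $r_0,C_0$ from Theorem~\ref{thm: splitting} with $K=\bar B_1(z_0)$, and let $r_1=\min\{r_0,1/(2C_0)\}$.

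We first bound $I(g)$ uniformly over the weights vanishing outside $\bar B_{r_1}(z_0)$. Let $g,g'$ be two such weights, and put $b_\mu=\bar\xi_{z_0}(\mu^{(g+g')/2})$. Applied to $(g+g')/2$, the splitting inequality reads
\[
\iint|\xi_{z_0}-b_\mu|\,d(\mu^g+\mu^{g'})\,d\Omega\le\tfrac12\big(I(g)+I(g')\big).
\]
The triangle inequality gives
\[
\int|\xi_{z_0}|\,d\mu^g\le\int|\xi_{z_0}-b_\mu|\,d(\mu^g+\mu^{g'})+\int|\xi_{z_0}|\,d\mu^{g'}.
\]
Moreover, $|\xi_{z_0}(y)|=d(z_0,y)$ differs from $d(x,y)$ by at most $1$ for $x\in\bar B_{r_1}(z_0)$. It follows that $I(g)\le2+\frac12(I(g)+I(g'))+I(g')$. Keeping $g'$ fixed, we obtain $I(g)\le I_0:=4+3I(g')$.

Now let $Q=\bar B_r(z)\subset\bar B_{r_1}(z_0)$, with $r\le r_1$ and $\bar\mu(Q)>0$, and take $g=1_Q/\bar\mu(Q)$. By Markov's inequality, each of the bounds
\[
\int|\xi_z-\bar\xi_z(\mu^g)|\,d\mu^g\le\frac{3C_0I_0r}\theta,\qquad\int|\xi_z|\,d\mu^g\le\frac{3I_0}\theta
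\]
fails on a set of $\Omega$-measure at most $\theta/3$. So both hold for some $\mu\in\mathcal A_L$. For this $\mu$, at least half the mass of $\mu^g$ lies in
\[
E=\exp_z\big\{\xi:\ |\xi-\bar\xi_z(\mu^g)|\le12C_0I_0r/\theta,\ \ |\xi|\le R\big\},\qquad R=12I_0/\theta .
\]
Let $J$ bound the Jacobian of $\exp_z$ on $\{|\xi|\le R\}$ for all $z\in K$. Since $\bar\mu(Q)\mu^g\le\mu\le L\,\vol$, we find
\[
\bar\mu(Q)\le2L\,\vol(E)\le C(n)\,LJ\,(C_0I_0/\theta)^n\,r^n .
\]
Lebesgue differentiation now bounds $\bar f$ on $B_{r_1}(z_0)$. If $M$ is compact, we may take $K=M$, $I_0=1+\diam(M)$ and $R=\diam(M)$ instead, which gives the last assertion.
\end{proof}

\section{Singular barycenters for $1<p<2$}\label{sec: counter}

This section shows that the range $p\ge2$ in Theorem~\ref{thm: main} is optimal, and that the exponent $\alpha s$ in Theorem~\ref{thm: hausdorff} is optimal for $s=n$.

\begin{theorem}[\bf A singular barycenter of absolutely continuous measures]\label{thm: counter}
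Let $1<p<2$, and let $M$ be any complete $n$-dimensional Riemannian manifold. There is a probability measure $\Omega=\sum_{k\ge0}w_k\delta_{\mu_k}$ with the following properties.
\begin{enumerate}
\item Each $\mu_k$ has a bounded density, and all the $\mu_k$ are supported in one compact set.
\item The unique barycenter of $\Omega$ is concentrated on a compact set of Hausdorff dimension $(p-1)n$. In particular, it is singular.
\end{enumerate}
\end{theorem}

When $p<2$, the Hessian of $c(\cdot,y)$ is large near $y$. A potential with a very small gradient is therefore allowed a very negative Hessian. We start from a potential which spreads a Cantor measure out to an absolutely continuous one, and cancel it one scale at a time, using potentials of this kind.

\begin{proof}
\emph{Step 1: the Cantor set.} Choose $k_0>0$ with $(1+1/k_0)^2<2^{2-p}$, and define $\ell_k$ by
\[
\ell_k^{p-1}=(1+k/k_0)^2\,2^{-k},\qquad k\ge0 .
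\]
Then $\ell_0=1$ and $\ell_{k+1}<\ell_k/2$. Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set whose $k$-th stage consists of $2^k$ intervals of length $\ell_k$. Let $\kappa$ be the measure on $\mathcal C$ giving each of these intervals mass $2^{-k}$, and let $H$ be its distribution function. An interval of length $\ell_k$ meets at most two intervals of the $k$-th stage, so
\begin{equation}\label{eq: modulus}
|H(a)-H(b)|\le2^{1-k}\qquad\text{if }|a-b|\le\ell_k .
\end{equation}
The quantile function $Z:(0,1)\to\mathcal C$ pushes Lebesgue measure to $\kappa$ and satisfies $H(Z(t))=t$. Since $\mathcal C$ is Lebesgue null, $Z$ is a pure jump function, and $Z'=0$ almost everywhere.

Identify $[-2,3]^n$ with a subset of $M$ through a smooth chart, and put $S=\mathcal C^n$. This set is covered by $2^{kn}$ cubes of side $\ell_k$. Hence its Hausdorff dimension is at most $(p-1)n$.

\emph{Step 2: the potentials.} Let $\chi\ge0$ be smooth, compactly supported in $(-1,2)^n$, and equal to $1$ near $[0,1]^n$. Set
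\[
\phi(x)=\chi(x)\sum_{i=1}^n\int_0^{x_i}H(a)\,da .
\]
The sum is a convex $C^1$ function. Thus $\phi$ is $C^1$, and $D^2\phi\ge-C$ in the sense of distributions. Let $\phi^{(k)}$ be the convolution of $\phi$ with a standard mollifier supported in the ball of radius $\ell_k$. Put $\phi_0=\phi^{(0)}$ and $\phi_k=\phi^{(k)}-\phi^{(k-1)}$ for $k\ge1$, and extend all these functions by zero to $M$.

By \eqref{eq: modulus}, $D\phi$ oscillates by at most $C2^{-k}$ on balls of radius $\ell_k$. Therefore
\[
|\phi_k|+|D\phi_k|\le C2^{-k},\qquad|D^2\phi_k|\le C2^{-k}/\ell_k,\qquad\sum_k\phi_k=\phi ,
\]
with $C$ independent of $k$. For a small $\epsilon>0$, define
\[
u_k=\epsilon\,\ell_k^{p-1}\big(\phi-2^{k+1}\phi_k\big),\qquad w_k=w\,2^{-k-1}\ell_k^{1-p}=\frac w2(1+k/k_0)^{-2},
\]
where $w$ is chosen so that $\sum_kw_k=1$. Then
\begin{equation}\label{eq: sum zero}
\sum_kw_ku_k=w\epsilon\sum_k\big(2^{-k-1}\phi-\phi_k\big)=0,
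\end{equation}
with uniform convergence. Moreover,
\begin{equation}\label{eq: uk bounds}
|\nabla u_k|\le C\epsilon\,\ell_k^{p-1},\qquad\nabla^2u_k\ge-C\epsilon\,\ell_k^{p-2}.
\end{equation}
The second bound is meant as semi-convexity along geodesics. It holds for the mollifications of $u_k$, where the gradient bound absorbs the Christoffel symbols, and passes to the limit.

\emph{Step 3: the optimal maps.} For $x\in S$, let $T_k(x)=\Exp_x\nabla u_k(x)$. We claim that if $\epsilon$ is small enough, then for all $k$ and all $x\in S$,
\begin{equation}\label{eq: global min}
z\mapsto u_k(z)+c(z,T_k(x))\quad\text{attains its minimum over $M$ at }z=x .
\end{equation}
Fix $\rho\in(0,1]$ so small that the following holds for every $y$ within distance $1$ of $S$. The injectivity radius at $y$ exceeds $2\rho$, the balls centered at $y$ of radius at most $\rho$ are geodesically convex, and
\[
\nabla^2c(\cdot,y)\ge\frac{p-1}2\,d(\cdot,y)^{p-2}\qquad\text{on }\bar B_\rho(y)\setminus\{y\}.
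\]
The last condition is possible because, for $r=d(\cdot,y)$, we have $\nabla^2c=(p-1)r^{p-2}dr\otimes dr+r^{p-1}\nabla^2r$, and $\nabla^2r\ge1/(2r)$ orthogonally to $\nabla r$ when $r$ is small.

Let $\delta=\rho\ell_k$. By \eqref{eq: uk bounds}, we can choose $\epsilon$ independently of $k$ so that
\[
|\nabla u_k|<\delta^{p-1},\qquad\nabla^2u_k\ge-\frac{p-1}2\,\delta^{p-2}.
\]
Put $y=T_k(x)$, so that $d(x,y)<\delta$. As $p<2$, the $C^1$ function $u_k+c(\cdot,y)$ is geodesically convex on $\bar B_\delta(y)$. It has a critical point at $x$, which therefore minimizes it on this ball. Along a unit speed minimizing geodesic issuing from $y$, its derivative at time $t\ge\delta$ is at least $t^{p-1}-|\nabla u_k|>0$. This proves \eqref{eq: global min}.

\emph{Step 4: the barycenter.} Let $\bar\mu$ be any probability measure on $S$, and put $\mu_k=(T_k)_\#\bar\mu$. These measures are supported in the closed $1$-neighbourhood of $S$. With $v_k(y)=\inf_z[u_k(z)+c(z,y)]$, property \eqref{eq: global min} gives, for every $\nu\in P_p(M)$,
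\begin{align*}
\T(\nu,\mu_k)&\ge\int v_k\,d\mu_k-\int u_k\,d\nu=\int c(x,T_k(x))\,d\bar\mu+\int u_k\,d(\bar\mu-\nu)\\
&\ge\T(\bar\mu,\mu_k)+\int u_k\,d(\bar\mu-\nu).
\end{align*}
Multiply by $w_k$, sum, and use \eqref{eq: sum zero}. We conclude that $\bar\mu$ is a barycenter of $\Omega=\sum_kw_k\delta_{\mu_k}$.

\emph{Step 5: bounded densities.} It remains to choose $\bar\mu$. The map $\mathbf Z(t)=(Z(t_1),\dots,Z(t_n))$ pushes Lebesgue measure on $(0,1)^n$ to $\kappa^{\otimes n}$, and has zero derivative almost everywhere. Since $D\phi(\mathbf Z(t))=t$, the coordinate differential of $u_k$ satisfies
\[
Du_k(\mathbf Z(t))=\epsilon\,\ell_k^{p-1}\big(t-2^{k+1}D\phi_k(\mathbf Z(t))\big).
\]
As $\phi_k$ is smooth, this function of $t$ has derivative $\epsilon\ell_k^{p-1}{\rm Id}$ almost everywhere. It is thus nonzero almost everywhere, because a zero at which the derivative is invertible is isolated.

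The map $\Exp_x$ is a local diffeomorphism on $\{0<|\xi|<\rho^{p-1}\}$. By the chain rule, $T_k\circ\mathbf Z$ is differentiable, with invertible derivative, almost everywhere. Up to a null set, the domain of such a map is a countable union of measurable sets on which it is Lipschitz \cite[3.1.8]{Fed}. The area formula then shows that $(T_k)_\#\kappa^{\otimes n}$ has a density $f_k$.

Choose $L_k$ with $\int_{\{f_k>L_k\}}f_k\,d\vol\le2^{-k-2}$. The set $A=\bigcap_kT_k^{-1}\{f_k\le L_k\}$ has $\kappa^{\otimes n}$-measure at least $1/2$. Let $\bar\mu$ be the normalized restriction of $\kappa^{\otimes n}$ to $A$. Then $\mu_k\le2L_k\vol$ for every $k$, and so the barycenter is unique. Finally, Theorem~\ref{thm: hausdorff} gives $\bar\mu\ll\Ha^{(p-1)n}$, so the dimension of $S$ is exactly $(p-1)n$.
\end{proof}

\section{Absolute continuity of barycenters of finitely many measures}\label{sec: finite}

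The preceding construction needs infinitely many measures, as the next theorem shows. For $M=\R^n$, its last assertion appears in \cite{BFR,BP}; our proof does not use those results.

\begin{theorem}[\bf Finitely many measures, all exponents]\label{thm: finite}
Let $M$ be a complete Riemannian manifold, let $1<p<\infty$, and let $\Omega=\sum_{i=1}^m\lambda_i\delta_{\mu_i}$ with all $\lambda_i>0$. Every barycenter $\bar\mu$ of $\Omega$ satisfies $\bar\mu^{\sing}(M)\le\min_i\mu_i^{\sing}(M)$. In particular, if one of the $\mu_i$ is absolutely continuous, then so is $\bar\mu$.
\end{theorem}

The difficulty is that, for $p<2$, the cost is not semi-concave on the diagonal. As a result, we only obtain a H\"older estimate for the transport out of $\bar\mu$. The next lemma shows that this is enough when combined with a two-sided monotonicity condition.

\subsection{A lemma on cyclically monotone sets}
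Recall that a set of pairs $(x,v)\in\R^n\times\R^n$ is cyclically monotone if $\sum_jv^j\cdot(x^{j+1}-x^j)\le0$ for every finite cycle of its elements. In this subsection, $|E|$ denotes the Lebesgue measure of a set $E$.

\begin{lemma}[\bf Null sets under cyclically monotone relations]\label{lem: monotone}
Let $\Gamma\subset\R^n\times\R^n$ be a compact set of pairs $(x,\eta)$. Let $S$ and $E$ be its projections on the first and second factors. Suppose that, for some $b>0$ and $\beta\in(0,1]$:
\begin{enumerate}
\item[(a)] $\{(x,\eta-x):(x,\eta)\in\Gamma\}$ is cyclically monotone;
\item[(b)] $(\eta-\eta')\cdot(x-x')\le b|x-x'|^2$ for all $(x,\eta),(x',\eta')\in\Gamma$;
\item[(c)] $|\eta-\eta'|\le b|x-x'|^\beta$ for all $(x,\eta),(x',\eta')\in\Gamma$.
\end{enumerate}
If $|E|>0$, then $|S|>0$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, the hypotheses make $\eta$ a $b$-Lipschitz function of $x$, and the result follows. Let $n\ge2$ and $|E|>0$.

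By (a) and Rockafellar's theorem \cite{Rock}, there is a proper lower semi-continuous convex function $f$ with $\eta-x\in\partial f(x)$ on $\Gamma$. The Legendre transform $F$ of $f+\frac12|\cdot|^2$ is a convex function on $\R^n$ with $1$-Lipschitz gradient, and $\nabla F(\eta)=x$ on $\Gamma$.

\emph{Step 1: $D^2F\neq0$ almost everywhere on $E$.} Suppose that $\eta_0\in E$ is a density point of $E$ at which $\nabla F$ has derivative zero. Put
\[
G(\eta)=F(\eta)-F(\eta_0)-\nabla F(\eta_0)\cdot(\eta-\eta_0)\ge0,\qquad\omega(r)=\max_{\bar B_r(\eta_0)}G .
\]
Then $\omega(r)=o(r^2)$. By convexity, $|\nabla G|\le\omega(3r)/r$ on $\bar B_{2r}(\eta_0)$.

Let $\eta_1\in\bar B_r(\eta_0)$ satisfy $G(\eta_1)=\omega(r)$. Convexity gives $G\ge\omega(r)$ on a closed half-space through $\eta_1$, and hence on at least half of $\bar B_r(\eta_1)\subset\bar B_{2r}(\eta_0)$. For small $r$, this half-ball contains a point $\eta\in E$. By convexity and (b),
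\[
\omega(r)\le G(\eta)\le\nabla G(\eta)\cdot(\eta-\eta_0)\le b|\nabla G(\eta)|^2\le b\,\omega(3r)^2/r^2 .
\]
Thus $\tau(r)=81b\,\omega(r)/r^2$ satisfies $\tau(r)\le\tau(3r)^2$ for all small $r$, and $\tau(r)\to0$ as $r\to0$. Starting from a small $r_1$ with $\tau(r_1)\le1/2$, we obtain
\[
\tau(3^{-j}r_1)\le2^{-2^j}\qquad\text{for all }j\ge0 .
\]
On the other hand, for small $r$ there is a point $\eta\in E$ with $r\le|\eta-\eta_0|\le2r$. By (c),
\[
\omega(3r)\ge r|\nabla G(\eta)|\ge r(r/b)^{1/\beta}.
\]
This polynomial lower bound contradicts the doubly exponential decay of $\tau$.

\emph{Step 2: slicing.} The matrix $D^2F$ is symmetric and nonnegative almost everywhere. By Step 1, after permuting the coordinates, $\partial_{11}F>0$ on a subset of $E$ of positive measure. The Lipschitz map
\[
\Psi(\eta)=(\partial_1F(\eta),\eta_2,\dots,\eta_n)
\]
has Jacobian $\partial_{11}F$, so the area formula gives $|\Psi(E)|>0$.

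For $t\in\R$, let $\Gamma_t\subset\R^{n-1}\times\R^{n-1}$ be obtained from $\{(x,\eta)\in\Gamma:x_1=t\}$ by deleting the coordinates $x_1$ and $\eta_1$. Since $x_1$ is constant on this set, $\Gamma_t$ inherits (a), (b) and (c). Its two projections are the slices at height $t$ of $S$ and of $\Psi(E)$. The latter slice has positive $(n-1)$-dimensional measure for a set of $t$ of positive measure. By induction, so does the former, and Fubini's theorem gives $|S|>0$.
\end{proof}

\subsection{Proof of the absolute continuity for finitely many measures}
Glue optimal plans from $\bar\mu$ to the $\mu_i$ into a probability measure $\gamma$ on the set of tuples $(x,y_1,\dots,y_m)\in M^{m+1}$, and let $\Sigma=\spt\,\gamma$. Since $\bar\mu$ is a barycenter, $\gamma$ minimizes $\int\sum_i\lambda_ic(x,y_i)\,d\gamma$ among all probability measures whose $y_i$-marginals are the $\mu_i$. We need the usual consequence of this.

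\begin{lemma}[\bf Monotonicity of the support]\label{lem: swap}
For $j=1,\dots,J$, let $(x^j,y_1^j,\dots,y_m^j)\in\Sigma$ and $a^j\in M$. For any permutations $\tau_1,\dots,\tau_m$ of $\{1,\dots,J\}$,
\[
\sum_{i,j}\lambda_ic(x^j,y_i^j)\le\sum_{i,j}\lambda_ic\big(a^j,y_i^{\tau_i(j)}\big).
\]
\end{lemma}
\begin{proof}
Otherwise, with the $a^j$ fixed, the reverse strict inequality holds whenever the $j$-th tuple ranges over a small bounded neighbourhood $U_j$, for each $j$. Let $\gamma_j$ be the normalized restriction of $\gamma$ to $U_j$. Let $\gamma_j'$ be the image of $\gamma_1\otimes\dots\otimes\gamma_J$ under the map $(a^j,y_1^{\tau_1(j)},\dots,y_m^{\tau_m(j)})$. For small $\epsilon>0$, the probability measure $\gamma+\epsilon\sum_j(\gamma'_j-\gamma_j)$ has the same $y_i$-marginals as $\gamma$ and a smaller cost. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: finite}]
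It suffices to show that, for each compact set $S$ of zero volume, the $y_1$-projection of $\Sigma\cap\{x\in S\}$ has zero volume. Indeed, this gives $\bar\mu(S)\le\mu_1^{\sing}(M)$, and the theorem follows by inner regularity and relabelling.

We may assume that $S$ lies in the closed unit ball of a chart containing $\{|a|\le3\}$, whose image in $M$ is small enough for Lemma~\ref{lem: semiconcave} to apply to any two of its points. As in \cite{BFR}, we sort the tuples according to which $y_i$ equal $x$. For $\mathcal I\subset\{1,\dots,m\}$ and an integer $k\ge1$, let $\Sigma'$ be the compact set of tuples in $\Sigma$ with
\[
x\in S,\qquad y_i=x\ \ (i\in\mathcal I),\qquad1/k\le d(x,y_i)\le k\ \ (i\notin\mathcal I).
\]
These countably many sets cover $\Sigma\cap\{x\in S\}$, so it is enough to treat one of them. If $1\in\mathcal I$, the $y_1$-projection of $\Sigma'$ lies in $S$. Assume from now on that $1\notin\mathcal I$.

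For a tuple in $\Sigma'$, let $\xi_i\in\R^n$ be the coordinate expression of the covector dual to $\xi_x(y_i)$. In coordinates, $\exp_x^{-1}a=a-x+O(|a-x|^2)$. So Lemma~\ref{lem: semiconcave} gives a constant $C$ such that, on $\Sigma'$ and for $|a|\le3$,
\begin{align}
c(a,y_i)&\le c(x,y_i)-\xi_i\cdot(a-x)+C|a-x|^{1+\alpha}&&\text{for all }i,\label{eq: chart alpha}\\
c(a,y_i)&\le c(x,y_i)-\xi_i\cdot(a-x)+C|a-x|^2&&\text{for }i\notin\mathcal I.\label{eq: chart two}
\end{align}
Lemma~\ref{lem: swap} with $J=1$, together with \eqref{eq: chart alpha}, yields
\begin{equation}\label{eq: finite balance}
\sum_i\lambda_i\xi_i=0 .
\end{equation}
Put $\eta=\xi_1+(2C+1)x$. Let $\Gamma$ be the closure of the bounded set of pairs $(x,\eta)$ arising from $\Sigma'$. We verify the hypotheses of Lemma~\ref{lem: monotone}; all three pass to the closure.

(a) Fix $i\notin\mathcal I$. Apply Lemma~\ref{lem: swap} with $a^j=x^j$, permuting only the points $y_i^j$, cyclically. By \eqref{eq: chart two},
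\[
\sum_j\xi_i^j\cdot(x^{j+1}-x^j)\le C\sum_j|x^{j+1}-x^j|^2=-2C\sum_jx^j\cdot(x^{j+1}-x^j).
\]
So the pairs $(x,\xi_i+2Cx)$ form a cyclically monotone set. The case $i=1$ is (a).

(b) For two tuples in $\Sigma'$, the same inequality gives $(\xi_i-\xi_i')\cdot(x-x')\ge-2C|x-x'|^2$ when $i\notin\mathcal I$. This also holds for $i\in\mathcal I$, since then $\xi_i=\xi_i'=0$. By \eqref{eq: finite balance},
\[
\lambda_1(\xi_1-\xi_1')\cdot(x-x')\le2C|x-x'|^2,
\]
which implies (b).

(c) Apply Lemma~\ref{lem: swap} to two tuples in $\Sigma'$, exchanging only $y_1$ and $y_1'$, with $a^1=x+h$ and $a^2=x$, where $|h|\le2$. Use \eqref{eq: chart alpha} to expand each $c(\cdot,y_i)$ at $x$ and each $c(\cdot,y_i')$ at $x'$. By \eqref{eq: finite balance}, the linear terms add up to $\lambda_1(\xi_1-\xi_1')\cdot h$. Hence
\[
0\le\lambda_1(\xi_1-\xi_1')\cdot h+C'\big(|h|+|x-x'|\big)^{1+\alpha}.
\]
Take $h$ opposite to $\xi_1-\xi'_1$, with $|h|=|x-x'|$; if $x=x'$, let $|h|\to0$ instead. We obtain $|\xi_1-\xi_1'|\le C''|x-x'|^\alpha$, and (c) follows with $\beta=\alpha$.

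The first projection of $\Gamma$ lies in $S$. By Lemma~\ref{lem: monotone}, its second projection $E$ is Lebesgue null. From (a) we have $|x-x'|\le|\eta-\eta'|$, so $x$ and $\xi_1$ are Lipschitz functions of $\eta$. Since $\xi_1$ stays bounded and bounded away from $0$, the point $y_1=\Exp_x\xi_x(y_1)$ is also a Lipschitz function of $\eta$. The $y_1$-projection of $\Sigma'$ is thus a Lipschitz image of a subset of $E$, and has zero volume.
\end{proof}

\section{Absolute continuity on ${\rm RCD}(K,N)$ spaces}\label{sec: rcd}

In this last section $p=2$, and $(X,d,\mathfrak m)$ is an ${\rm RCD}(K,N)$ space with $N<\infty$ and $\spt\,\mathfrak m=X$. Singular parts are taken with respect to $\mathfrak m$, and $\Ent$ is the entropy relative to $\mathfrak m$. Such a space is proper and geodesic, so barycenters exist \cite{LL}. Optimal plans from an absolutely continuous measure are induced by maps \cite{GRS}, so uniqueness holds as in Section~\ref{sec: prelim}.

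\begin{theorem}[\bf Absolute continuity without an entropy hypothesis]\label{thm: rcd}
Let $\Omega$ be a Borel probability measure on $P_2(X)$ with finite second moment. Every barycenter $\bar\mu$ of $\Omega$ satisfies $\bar\mu^{\sing}(X)\le\mu^{\sing}(X)$ for $\Omega$-a.e.\ $\mu$. In particular, if $\Omega$ gives mass to absolutely continuous measures, its unique barycenter is absolutely continuous.
\end{theorem}

The idea of comparing $\bar\mu$ with its heat flow is due to Han, Liu and Zhu \cite{HLZ}. What we add is a decomposition of $\bar\mu$ that depends on $\mu$, as in Theorem~\ref{thm: splitting}. The linearity of the flow makes this possible.

Lowering $K$ if necessary, write $K=-Na^2$ with $a>0$. We use the following facts from \cite{AGS,AGMR,EKS}. The entropy is lower semi-continuous on $P_2(X)$, and the measures of finite entropy are dense. The heat flow $\mathsf h_t:P_2(X)\to P_2(X)$ preserves convex combinations. Each curve $t\mapsto\mathsf h_t\nu$ is $W_2$-continuous on $[0,\infty)$, with $\mathsf h_0\nu=\nu$, and is locally absolutely continuous with finite entropy on $(0,\infty)$. Finally, if $\sigma$ has finite entropy, then $W(t)=W_2(\mathsf h_t\nu,\sigma)$ satisfies, for a.e.\ $t>0$,
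\begin{equation}\label{eq: evi}
\frac d{dt}W^2\le2N\frac{aW}{\sinh(aW)}\Big[\cosh(aW)-\exp\Big(\frac{\Ent(\mathsf h_t\nu)-\Ent(\sigma)}N\Big)\Big].
\end{equation}
This is the inequality ${\rm EVI}_{K,N}$ of \cite[Theorem 3.17]{EKS}, rewritten using $2\sinh^2(u/2)=\cosh u-1$.

\begin{proof}[\bf Proof of Theorem~\ref{thm: rcd}]
For $0<t\le1$, put
\[
D_t(\nu,\sigma)=\frac{W_2^2(\mathsf h_t\nu,\sigma)-W_2^2(\nu,\sigma)}t .
\]
Since $u\coth u\le1+u$, the right side of \eqref{eq: evi} is at most $2N(1+aW)$. Gronwall's lemma gives
\begin{equation}\label{eq: Dt upper}
D_t(\nu,\sigma)\le C\big(1+W_2^2(\nu,\sigma)\big),\qquad C=C(a,N).
\end{equation}
By density, this holds for all $\sigma\in P_2(X)$.

Suppose next that $\nu$ is singular and $\sigma$ has finite entropy. Then $\Ent(\mathsf h_t\nu)\to\infty$ as $t\to0$, by lower semi-continuity, while $W$ stays bounded. So \eqref{eq: evi} shows that
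\begin{equation}\label{eq: Dt infinite}
D_t(\nu,\sigma)\to-\infty\qquad\text{as }t\to0 .
\end{equation}

Let $S$ be an $\mathfrak m$-null Borel set carrying $\bar\mu^{\sing}$. Consider any $\mu$ with $\mu^{\sing}(X)<\bar\mu(S)$, and an optimal plan $\pi$ from $\bar\mu$ to $\mu$. The second marginal of $\pi|_{S\times X}$ is at most $\mu$ and has mass $\bar\mu(S)$, so it is not purely singular. Hence there is a bounded Borel set $A$ on which this marginal is nonzero and has a bounded density. Write
\[
\pi=\theta\pi'+(1-\theta)\pi'',\qquad\theta=\pi(S\times A)>0,
\]
where $\pi'$ and $\pi''$ are the normalized restrictions of $\pi$ to $S\times A$ and to its complement. (Omit the second term if $\theta=1$.) Both are optimal plans; denote their marginals by $(\nu',\sigma')$ and $(\nu'',\sigma'')$. The linearity of $\mathsf h_t$ and the joint convexity of $W_2^2$ give
\[
D_t(\bar\mu,\mu)\le\theta D_t(\nu',\sigma')+(1-\theta)D_t(\nu'',\sigma'').
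\]
The measure $\nu'$ is singular and $\sigma'$ has finite entropy. By \eqref{eq: Dt upper} and \eqref{eq: Dt infinite}, it follows that $D_t(\bar\mu,\mu)\to-\infty$ as $t\to0$.

On the other hand, $\int D_t(\bar\mu,\mu)\,d\Omega(\mu)\ge0$ because $\bar\mu$ is a barycenter. The upper bound \eqref{eq: Dt upper} is $\Omega$-integrable, so Fatou's lemma yields
\[
\int\limsup_{j\to\infty}D_{1/j}(\bar\mu,\mu)\,d\Omega(\mu)\ge0 .
\]
The measures with $\mu^{\sing}(X)<\bar\mu(S)$ therefore lie in an $\Omega$-null set.
\end{proof}

\end{document}
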